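\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Linf}{\mathfrak{L}_{\omega_1,\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cclaim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
Paolini and Shelah proved that countable torsion-free abelian groups are faithfully Borel complete, that they $\Linf$-interpret countable graphs, and that pure embeddability on the countable models of $\mrm{Th}(\Z^{(\omega)})$ is a complete analytic quasi-order. We give a short, self-contained proof of these results by one recursion on groups of finite rank and one back-and-forth argument. Vertices are represented by the elements that no prime divides, and adjacency is read from the last block of primes that divides a difference infinitely often.
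\end{abstract}

\title[A short proof of faithful Borel completeness]{A short proof that torsion-free abelian groups are faithfully Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Paolini and Shelah \cite{PS24} answered a question of Friedman and Stanley \cite{FS} by showing that the space $\mrm{TFAB}_\omega$ of torsion-free abelian groups with domain $\omega$ is Borel complete. In \cite{PS25} they obtained the two stronger theorems below from a further analysis of their construction. The purpose of this paper is to prove both directly. We write $\mrm{Graph}_\omega$ for the space of graphs with domain $\omega$.

\begin{theorem}\label{first}
The class $\mrm{TFAB}_\omega$ is faithfully Borel complete, and there is an $\Linf$-interpretation $\Gamma$ of $\mrm{Graph}_\omega$ in $\mrm{TFAB}_\omega$. More precisely, for some $\Linf$-axiomatizable class $\mathbf{K}_\omega \subseteq \mrm{TFAB}_\omega$, the map $G \mapsto \Gamma(G)$ induces a bijection from the isomorphism types of $\mathbf{K}_\omega$ onto those of $\mrm{Graph}_\omega$.
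\end{theorem}

\begin{theorem}\label{second}
On the countable models of $\mrm{Th}(\Z^{(\omega)})$, pure embeddability coincides with elementary embeddability and is a complete analytic quasi-order. Hence pure embeddability on all of $\mrm{TFAB}_\omega$ is a complete analytic quasi-order as well.
\end{theorem}

The notion in Theorem~\ref{first} goes back to \cite{FS}.

\begin{definition}
An invariant Borel class of structures with domain $\omega$ is \emph{faithfully Borel complete} if there is a Borel map $\mathbf{F}$ from $\mrm{Graph}_\omega$ to the class such that:
\begin{enumerate}[(1)]
\item $N \cong N'$ if and only if $\mathbf{F}(N) \cong \mathbf{F}(N')$;
\item whenever $Y \subseteq \mrm{Graph}_\omega$ is Borel and invariant under isomorphism, the structures isomorphic to a member of $\mathbf{F}[Y]$ form a Borel set.
\end{enumerate}
\end{definition}

This is strictly stronger than Borel completeness, as linear orders show \cite{Gao}. It was introduced because a faithful reduction transfers counterexamples to the infinitary Vaught conjecture. Theorem~\ref{second} belongs to the line of work begun by Louveau and Rosendal \cite{LR}. Its analogue for embeddings that need not be pure is due to Calderoni and Thomas \cite{CT}.

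The only earlier proof of Theorems~\ref{first} and~\ref{second} known to us is that of \cite{PS25}. It codes graphs by pairs of equivalence relations, and then relies on the combinatorial frame of \cite{PS24} and on the divisibility analysis of the group built over it. For Borel completeness alone there are other proofs. Crittenden and Harrison-Trainor \cite{CHT} follow the route of \cite{PS24} with a simpler frame, built from finite structures that carry a closure operator. Laskowski and Ulrich \cite{LU1,LU2,LU3} first code graphs in modules with countably many named submodules, and then remove the names by a second reduction.

We use several ideas from these papers. From \cite{PS24,PS25} we take the plan of building one group with a basis fibred over a universal structure, attaching primes to integer combinations of basis elements, and passing to the pure subgroups generated by sets of fibres. From \cite{LU1} we take the idea of amalgamating by sums and giving each leftover vector a new tag, so that the basis is what remains untagged. The back-and-forth argument that lifts a bijection of equivalence classes is also modelled on \cite{LU1}, which adapts a method of \cite{BFKL}. A similar division into old, copied and new tuples occurs in \cite{CHT}. Tagging by infinite divisibility is classical, see e.g.\ \cite{Hjorth}.

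Two changes make the proof short. First, we amalgamate the groups themselves, over pure subgroups. Each step preserves purity, so the divisibility of an element is settled when the element appears, and neither a frame nor named submodules are needed. Second, we divide the primes into blocks and let only the \emph{last} block that infinitely divides an element carry information. Amalgamation does create unintended divisibilities, but only by primes of earlier blocks, so we never have to compute them. This lets us write an arbitrary graph directly into the differences of basis elements. The extension property produced by the recursion then serves as an axiom, which gives faithfulness with almost no further work.

The construction is in Section~\ref{S2}. Theorems~\ref{first} and~\ref{second} are proved in Sections~\ref{S3} and~\ref{S4}. The only results we quote are the classical ones in Fact~\ref{classical}, and they are needed only for Theorem~\ref{second}. All groups below are torsion-free abelian, all tuples are finite, and an embedding of graphs is an isomorphism onto an induced subgraph.

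\begin{definition}
A subgroup $A$ of $G$ is \emph{pure} if $A \cap kG = kA$ for all $k>0$. For $S \subseteq G$, the pure subgroup $\langle S \rangle^*_G$ consists of the elements with a positive multiple in $\langle S \rangle$. We write $p^\infty \mid a$ if $a \in p^iG$ for all $i$. For tuples $\bar{a}$ from $G$ and $\bar{a}'$ from $G'$, we write $\bar{a} \equiv \bar{a}'$ if $\bar{a} \mapsto \bar{a}'$ extends to an isomorphism $\langle \bar{a} \rangle^*_G \to \langle \bar{a}' \rangle^*_{G'}$.
\end{definition}

Such an extension is unique. Divisibility and $\equiv$ may be computed in any pure subgroup containing the elements concerned. Also, if $k>0$ and $p^\infty \mid ka$, then $p^\infty \mid a$: cancel the powers of $p$ in $k$ and apply B\'ezout's identity.

\section{The construction}\label{S2}

We first say how a graph will be read from a group. Fix a partition $(P_k : k<\omega)$ of the primes into infinite sets.

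\begin{definition}\label{colour}
Let $G$ be a group.
\begin{enumerate}[(1)]
\item $D(G)$ is the set of elements of $G$ that are divisible by no prime.
\item The \emph{level} of $a \in G$ is the largest $k$ such that $p^\infty \mid a$ for some $p \in P_k$. If there is no such $k$, or no largest one, the level is $0$. The \emph{colour} $c(a) \in \{0,1,2\}$ is the level of $a$ modulo $3$.
\item For $a,b \in D(G)$, let $a \approx b$ mean $c(a-b)=0$, and let $a \mathrel{R} b$ mean $c(a-b)=1$.
\item For tuples $\bar{a}, \bar{a}'$ of the same length, possibly from different groups, let $\bar{a} \sim \bar{a}'$ mean that $c(a_i-a_j) = c(a'_i-a'_j)$ for all $i,j$.
\end{enumerate}
\end{definition}

Pure embeddings preserve colours and membership in $D$. In particular, $\bar{a} \equiv \bar{a}'$ implies $\bar{a} \sim \bar{a}'$.

\begin{notation}\label{notation}
\begin{enumerate}[(1)]
\item $M$ is the graph on $2^{<\omega}$ whose edges are the pairs $\{\sigma,\tau\}$ with $|\sigma|<|\tau|$ and $\tau(|\sigma|)=1$. Each $N \in \mrm{Graph}_\omega$ embeds in $M$ by sending $n$ to the sequence of length $n$ whose $i$-th entry is $1$ exactly when $i$ is adjacent to $n$. Let $U(N) \subseteq M$ be the range of this embedding.
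\item $V$ is a $\Q$-vector space with basis $(e_n : n<\omega)$, $V_n$ is the span of $\{e_i : i<n\}$, and $X = \{\pm e_n : n<\omega\}$. Coordinates always refer to this basis.
\item We shall define a map $\pi : X \to M$ with $\pi(-x)=\pi(x)$. For $a = \sum q_ie_i \in V$, once the set $S = \{\pi(e_i) : q_i \neq 0\}$ is defined, we put
\[
\kappa(a) = \begin{cases} 0 & \text{if } |S| \leq 1,\\ 1 & \text{if $S$ is an edge of $M$},\\ 2 & \text{otherwise.}\end{cases}
\]
Thus for $x,y \in X$ the value $\kappa(x-y)$ is $0$, $1$ or $2$ according as $\pi(x)$ and $\pi(y)$ are equal, adjacent, or neither.
\item $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$.
\end{enumerate}
\end{notation}

\begin{cclaim}\label{construction}
There are a map $\pi$ as above and a subgroup $H$ of $V$ such that, with $c$, $\equiv$ and $\sim$ computed in $H$:
\begin{enumerate}[(1)]
\item $D(H) = X$;
\item $c(a) = \kappa(a)$ for all $a \in H$;
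\item if $\bar{x}, x, \bar{y}, d$ are from $X$, $\bar{x} \equiv \bar{y}$ and $\bar{x}x \sim \bar{y}d$, then $\bar{x}x \equiv \bar{y}y$ for some $y \in X$ with $\pi(y)=\pi(d)$;
\item for all $m \in M$ and all primes $p$, the set $\pi^{-1}(m)$ meets infinitely many cosets of $pH$.
\end{enumerate}
\end{cclaim}

\begin{proof}
By recursion on $n \geq 1$ we define $\pi$ on $X \cap V_n$ and a subgroup $H_n$ of $V_n$, so that $H_{n+1} \cap V_n = H_n$ and:
\begin{enumerate}[(a)]
\item $D(H_n) = X \cap V_n$;
\item $c(a)=\kappa(a)$ for all $a \in H_n$, where $c$ is computed in $H_n$;
\item if $p \in P_k$ and $k \geq 3n$, then all coordinates of elements of $H_n$ lie in $\Z_{(p)}$.
\end{enumerate}
Start with $H_1 = \Z e_0$ and any value of $\pi(e_0)$.

A \emph{task} is a quadruple $(\bar{x},\bar{y},x,m)$, where $\bar{x},\bar{y}$ are tuples from $X$ of the same length, $x \in X$ and $m \in M$. It is \emph{ready} at stage $n$ if:
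\begin{itemize}
\item $\bar{x},\bar{y},x$ lie in $V_n$, $\bar{x} \equiv \bar{y}$ in $H_n$, and $x \neq \pm x_i$ for all $i$;
\item $\pi(x_i) \mapsto \pi(y_i)$, $\pi(x) \mapsto m$ is a well-defined isomorphism between induced subgraphs of $M$.
\end{itemize}
The tasks $(\emptyset,\emptyset,e_0,m)$ are always ready. Fix in advance a list in which each of the countably many tasks occurs infinitely often. At stage $n$ we treat the $n$-th task if it is ready, and $(\emptyset,\emptyset,e_0,\pi(e_0))$ otherwise.

Let $(\bar{x},\bar{y},x,m)$ be the task treated at stage $n$, and put $\pi(\pm e_n)=m$. Let $A$ be the $\Q$-span of $\bar{x}x$ and $W$ the $\Q$-span of $\bar{y}e_n$. By readiness, $\bar{x}x \mapsto \bar{y}e_n$ extends to a linear isomorphism $f : A \to W$, which maps $X \cap A$ onto $X \cap W$ and preserves $\kappa$. Let $C = f(H_n \cap A)$. Since $V_n \cap W$ is the span of $\bar{y}$ and $\bar{x} \equiv \bar{y}$, we have
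\begin{equation}\tag{$*_1$}
C \cap V_n = f(\langle \bar{x} \rangle^*_{H_n}) = \langle \bar{y} \rangle^*_{H_n} = H_n \cap W.
\end{equation}
Let $B$ be the set of vectors in $V_{n+1} \setminus (V_n \cup W)$ with integer coordinates. For $b \in B$ choose pairwise distinct primes $p_b \in P_{3n+\kappa(b)}$, with $p_b$ dividing no nonzero coordinate of $b$. Define
\[
H_{n+1} = H_n + C + \sum_{b \in B} \Z[1/p_b]\, b.
\]
Note that $H_n+C$ contains $e_0,\dots,e_n$, hence $B$. The map $f$ only moves coordinates and changes their signs, so (c) gives:
\begin{enumerate}
\item[$(*_2)$] If $p \in P_k$ and $k \geq 3n$, then the elements of $H_n+C$, and those of $\Z[1/p_b]b$ for $p_b \neq p$, have all their coordinates in $\Z_{(p)}$.
\end{enumerate}
In particular (c) holds for $n+1$. Next we show:
\begin{enumerate}
\item[$(*_3)$] $H_{n+1} \cap V_n = H_n$ and $H_{n+1} \cap W = C$. Hence $H_n$ and $C$ are pure in $H_{n+1}$.
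\end{enumerate}
Let $T$ be $V_n$ or $W$, and let $a \in H_{n+1} \cap T$. Write $a = h + h' + \sum_b r_b b$, a finite sum with $h \in H_n$, $h' \in C$ and $r_b \in \Z[1/p_b]$. Fix $b \in B$. Since $T$ is spanned by basis vectors and $b \notin T$, there is a coordinate $i$ with $b_i \neq 0 = a_i$. By $(*_2)$, every term of the sum other than $r_bb$ has its $i$-th coordinate in $\Z_{(p_b)}$, so $r_bb_i \in \Z_{(p_b)}$. As $p_b \nmid b_i$, we get $r_b \in \Z_{(p_b)} \cap \Z[1/p_b] = \Z$. Therefore $a \in H_n+C$, and we may assume $a=h+h'$. Now apply $(*_1)$. If $T=V_n$, then $h' \in C \cap V_n \subseteq H_n$, so $a \in H_n$. If $T=W$, then $h \in H_n \cap W \subseteq C$, so $a \in C$. This proves $(*_3)$.
\begin{enumerate}
\item[$(*_4)$] Each $a \in H_{n+1} \setminus (V_n \cup W)$ has level $3n+\kappa(a)$ in $H_{n+1}$.
\end{enumerate}
Some positive multiple of $a$ lies in $B$, and its prime belongs to $P_{3n+\kappa(a)}$ and divides $a$ infinitely often. Conversely, suppose that $p^\infty \mid a$, where $p \in P_k$ and $k \geq 3n$. Then every linear form $\varphi : V_{n+1} \to \Q$ with $\varphi(H_{n+1}) \subseteq \Z_{(p)}$ vanishes at $a$, because $\bigcap_i p^i\Z_{(p)}=0$. If $p$ were none of the $p_b$, then by $(*_2)$ this would apply to all coordinate forms and give $a=0$. So $p=p_b$ for some $b \in B$. By $(*_2)$ it now applies to every form with integer coefficients that vanishes at $b$. Hence $a \in \Q b$, and $k = 3n+\kappa(b) = 3n+\kappa(a)$. This proves $(*_4)$.

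To check (a) and (b) for $n+1$, let $a \in H_{n+1}$. We need that $c(a)=\kappa(a)$, and that $a \in D(H_{n+1})$ exactly when $a \in X$. If $a \in V_n$, this follows from $(*_3)$ and the induction hypothesis. If $a \in W$, it follows from the induction hypothesis for $f^{-1}(a)$, since $f$ is an isomorphism from the pure subgroup $H_n \cap A$ of $H_n$ onto the pure subgroup $C$ of $H_{n+1}$, and it respects $X$ and $\kappa$. Otherwise $a \notin X$, and by $(*_4)$ the element $a$ has colour $\kappa(a)$ and is divisible by a prime. The recursion is complete.

Let $H=\bigcup_n H_n$. Each $H_n = H \cap V_n$ is pure in $H$, so (a) and (b) give (1) and (2).

We prove (3). By (2) and $\bar{x}x \sim \bar{y}d$, the map $\pi(x_i) \mapsto \pi(y_i)$, $\pi(x) \mapsto \pi(d)$ is an isomorphism of induced subgraphs. If $x=\pm x_i$ for some $i$, take $y=\pm y_i$ with the same sign. If not, the task $(\bar{x},\bar{y},x,\pi(d))$ is ready at all large stages, so it is treated at some stage $n$. By $(*_3)$, the map $f$ of that stage witnesses $\bar{x}x \equiv \bar{y}e_n$.

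We prove (4). Let $p \in P_k$. The task $(\emptyset,\emptyset,e_0,m)$ is treated at infinitely many stages $n>k$. At such a stage $\pi(e_n)=m$, $C = f(H_1) = \Z e_n$, and $p$ is none of the $p_b$. So the coefficient of $e_n$ in every element of $H \cap V_{n+1} = H_{n+1}$ lies in $\Z_{(p)}$. Hence $e_n-e_i \notin pH$ for all $i<n$.
\end{proof}

\section{Faithfulness}\label{S3}

Fix $H$ and $\pi$ as in Claim~\ref{construction}. Tuples from $X$ are always regarded as tuples in $H$. For $U \subseteq M$, let $G_U = \langle \pi^{-1}(U) \rangle^*_H$.

\begin{definition}\label{class}
Let $\mathbf{K}$ be the class of countable groups $G$ such that:
\begin{enumerate}
\item[(K1)] $G = \langle D(G) \rangle^*_G$;
\item[(K2)] for every tuple $\bar{a}$ from $D(G)$ there is $\bar{x}$ from $X$ with $\bar{x} \equiv \bar{a}$;
\item[(K3)] if $\bar{x},x$ are from $X$, $\bar{a},d$ are from $D(G)$, $\bar{x} \equiv \bar{a}$ and $\bar{x}x \sim \bar{a}d$, then $\bar{x}x \equiv \bar{a}a$ for some $a \in D(G)$ with $a \approx d$;
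\item[(K4)] $\approx$ has infinitely many classes on $D(G)$.
\end{enumerate}
Let $\mathbf{K}_\omega = \mathbf{K} \cap \mrm{TFAB}_\omega$.
\end{definition}

By \ref{construction}(2), the relations $\approx$ and $R$ on $X$ are the preimages under $\pi$ of equality and adjacency. So (K2), applied to quadruples, shows that $\approx$ is an equivalence relation on $D(G)$ and that $R$ is symmetric, irreflexive and $\approx$-invariant. Thus (K4) makes sense, and each $G \in \mathbf{K}$ has an associated countably infinite graph
\[
\Gamma(G) = (D(G),R)/{\approx}.
\]
For $a,b \in D(G)$, the colour $c(a-b)$ is $0$, $1$ or $2$ according as the classes $[a]$ and $[b]$ are equal, adjacent, or neither.

\begin{cclaim}\label{classification}
\begin{enumerate}[(1)]
\item $\Gamma$ is an $\Linf$-interpretation without parameters, and $\mathbf{K}$ is the class of countable models of an $\Linf$-sentence.
\item If $U \subseteq M$ is infinite, then $G_U \in \mathbf{K}$ and $\Gamma(G_U) \cong M \restriction U$.
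\item If $G,G' \in \mathbf{K}$, then $G \cong G'$ if and only if $\Gamma(G) \cong \Gamma(G')$.
\end{enumerate}
\end{cclaim}

\begin{proof}
We prove (1). Let $\theta_k(u,v)$ be $\bigvee_{p \in P_k}\bigwedge_{i<\omega} p^i \mid (u-v)$, and let $\lambda_k$ be $\theta_k \wedge \bigwedge_{j>k}\neg\theta_j$. The domain $D(G)$, the equality $\approx$ and the edge relation $R$ of the interpretation are defined respectively by
\[
\bigwedge_{p \text{ prime}} \neg(p \mid u), \qquad \bigwedge_{k \not\equiv 0 \ (\mrm{mod}\ 3)} \neg\lambda_k(u,v), \qquad \bigvee_{k \equiv 1 \ (\mrm{mod}\ 3)} \lambda_k(u,v).
\]
These are countable Boolean combinations of formulas $p^i \mid u$ and $p^i \mid (u-v)$, so they even belong to the restricted fragment $\mathfrak{L}^{\mrm{pure}}_{\aleph_1,\aleph_0}$ considered in \cite{PS25}.

For fixed $\bar{x}$ from $X$, the condition $\bar{x} \sim \bar{a}$ is a Boolean combination of instances of $\approx$ and $R$. The condition $\bar{x} \equiv \bar{a}$ says that for all integers $k$ and $k_i$, with $k=0$ allowed, $\sum k_ia_i \in kG$ if and only if $\sum k_ix_i \in kH$. This is a countable conjunction of first-order formulas in $\bar{a}$. As $X$ is countable, each of (K1)--(K4) is an $\Linf$-sentence.

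We prove (2). By purity, $D(G_U) = X \cap G_U = \pi^{-1}(U)$. So (K1) and (K2) hold, and (K3) follows from \ref{construction}(3). The map $\pi$ is onto by \ref{construction}(4), so by \ref{construction}(2) it induces an isomorphism from $(D(G_U),R)/{\approx}$ onto $M \restriction U$. This also gives (K4).

We prove (3). One direction is clear. For the other, let $g : \Gamma(G) \to \Gamma(G')$ be an isomorphism. Call a pair of tuples $\bar{a}$ from $D(G)$ and $\bar{a}'$ from $D(G')$ \emph{good} if $\bar{a} \equiv \bar{a}'$ and $g([a_i]) = [a'_i]$ for all $i$. The pair of empty tuples is good.

Let $(\bar{a},\bar{a}')$ be good and let $a \in D(G)$. By (K2) choose $\bar{x}x \equiv \bar{a}a$, and choose any $d \in g([a])$. Then $\bar{x} \equiv \bar{a}'$, and $\bar{x}x \sim \bar{a}a \sim \bar{a}'d$ because $g$ is an isomorphism. By (K3) in $G'$ there is $a' \in [d]$ with $\bar{x}x \equiv \bar{a}'a'$. So $(\bar{a}a,\bar{a}'a')$ is good. The same argument works with $G$ and $G'$ exchanged.

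Going back and forth, we obtain enumerations of $D(G)$ and $D(G')$, possibly with repetitions, whose initial segments of equal length form good pairs. By uniqueness the corresponding isomorphisms of pure closures extend one another. By (K1) their union is an isomorphism from $G$ onto $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Fix an enumeration of $H$. For $N \in \mrm{Graph}_\omega$, let $\mathbf{F}(N)$ be the copy of $G_{U(N)}$ on $\omega$ obtained by listing its elements in that order. Whether a given element of $H$ lies in $G_{U(N)}$ depends only on a finite part of $N$, so $\mathbf{F}$ is Borel. By Claim~\ref{classification}(2), we have $\mathbf{F}(N) \in \mathbf{K}_\omega$ and $\Gamma(\mathbf{F}(N)) \cong N$. Together with \ref{classification}(1) and \ref{classification}(3), this proves the assertions about $\Gamma$ and $\mathbf{K}_\omega$, and shows that $N \cong N'$ if and only if $\mathbf{F}(N) \cong \mathbf{F}(N')$.

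For $G \in \mathbf{K}_\omega$, let $\Gamma_\omega(G)$ be the copy of $\Gamma(G)$ on $\omega$ obtained by listing the $\approx$-classes in the order of their least elements. By \ref{classification}(1), the set $\mathbf{K}_\omega$ and the map $\Gamma_\omega$ are Borel. Let $Y \subseteq \mrm{Graph}_\omega$ be Borel and invariant. By \ref{classification}(3), the closure of $\mathbf{F}[Y]$ under isomorphism is
\[
\{G \in \mathbf{K}_\omega : \Gamma_\omega(G) \in Y\},
\]
which is Borel.
\end{proof}

\section{Pure embeddability}\label{S4}

\begin{fact}\label{classical}
\begin{enumerate}[(1)]
\item \textup{(Louveau--Rosendal \cite{LR})} Embeddability on $\mrm{Graph}_\omega$ is a complete analytic quasi-order: every analytic quasi-order on a standard Borel space is Borel reducible to it.
\item \textup{(Szmielew \cite{Szmielew})} A torsion-free abelian group $G$ is elementarily equivalent to $\Z^{(\omega)}$ if and only if $G/pG$ is infinite for every prime $p$.
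\item \textup{(See \cite[Chapter~2]{Prest})} An embedding between elementarily equivalent abelian groups is elementary if and only if it is pure.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{second}]
Pure embeddability is clearly an analytic quasi-order, and on models of $\mrm{Th}(\Z^{(\omega)})$ it agrees with elementary embeddability by \ref{classical}(3). Each group $G = G_{U(N)}$ contains a fibre of $\pi$ and satisfies $pG \subseteq pH$, so $G/pG$ is infinite for every prime $p$ by \ref{construction}(4). Hence $\mathbf{F}(N) \models \mrm{Th}(\Z^{(\omega)})$ by \ref{classical}(2). By \ref{classical}(1), it remains to show that $N$ embeds in $N'$ if and only if $\mathbf{F}(N)$ embeds purely in $\mathbf{F}(N')$.

If $N$ embeds in $N'$, choose $U \subseteq U(N')$ with $M \restriction U \cong N$. By Claim~\ref{classification} we have $\mathbf{F}(N) \cong G_U$, and $G_U$ is a pure subgroup of $G_{U(N')} \cong \mathbf{F}(N')$. Conversely, a pure embedding of $\mathbf{F}(N)$ in $\mathbf{F}(N')$ maps $D(\mathbf{F}(N))$ into $D(\mathbf{F}(N'))$ and preserves colours. It therefore induces an embedding of $\Gamma(\mathbf{F}(N)) \cong N$ in $\Gamma(\mathbf{F}(N')) \cong N'$.
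\end{proof}

\begin{thebibliography}{99}

\bibitem{BFKL} J.~T. Baldwin, S.~D. Friedman, M.~Koerwien and M.~C. Laskowski, \emph{Three red herrings around Vaught's conjecture}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3673--3694.

\bibitem{CT} F.~Calderoni and S.~Thomas, \emph{The bi-embeddability relation for countable abelian groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2237--2254.

\bibitem{CHT} G.~Crittenden and M.~Harrison-Trainor, \emph{On the Borel completeness of torsion-free abelian groups and a Slaman-Wehner degree spectrum}, arXiv:2610.05451.

\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symb. Log. \textbf{54} (1989), 894--914.

\bibitem{Gao} S.~Gao, \emph{Some dichotomy theorems for isomorphism relations of countable models}, J. Symb. Log. \textbf{66} (2001), 902--922.

\bibitem{Hjorth} G.~Hjorth, \emph{The isomorphism relation on countable torsion free abelian groups}, Fund. Math. \textbf{175} (2002), 241--257.

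\bibitem{LU1} M.~C. Laskowski and D.~S. Ulrich, \emph{A proof of the Borel completeness of torsion free abelian groups}, arXiv:2202.07452.

\bibitem{LU2} M.~C. Laskowski and D.~S. Ulrich, \emph{Borel complexity of modules}, arXiv:2209.06898.

\bibitem{LU3} M.~C. Laskowski and D.~S. Ulrich, \emph{Borel completeness of $R$-modules when $R$ fails the DCC on pp-definable subgroups}, arXiv:2608.24737.

\bibitem{LR} A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

\bibitem{PS24} G.~Paolini and S.~Shelah, \emph{Torsion-free abelian groups are Borel complete}, Ann. of Math. (2) \textbf{199} (2024), 1177--1224.

\bibitem{PS25} G.~Paolini and S.~Shelah, \emph{Torsion-free abelian groups are faithfully Borel complete and pure embeddability is a complete analytic quasi-order}, Sci. China Math. \textbf{68} (2025), 2809--2814; arXiv:2312.04162.

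\bibitem{Prest} M.~Prest, \emph{Model theory and modules}, London Math. Soc. Lecture Note Ser. 130, Cambridge University Press, 1988.

\bibitem{Szmielew} W.~Szmielew, \emph{Elementary properties of Abelian groups}, Fund. Math. \textbf{41} (1955), 203--271.

\end{thebibliography}

\end{document}
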